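\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Eb}{\overline{\mathcal E}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Pd}{P^{\dagger}}
\newcommand{\Rd}{R^{\dagger}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\CFS}{\mathbf{CFS}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\title[The Isbell monad for enriched $\infty$-categories]{The Isbell monad for enriched $\infty$-categories\\ and arbitrary classes of weights}
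\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garner proved that the Isbell envelope of an ordinary category is the free cylinder factorisation system on it, and that such systems are pseudomonadic over categories. We prove freeness and monadicity for $\infty$-categories enriched in any presentably monoidal $\infty$-category, and for classes of weights that need not be saturated. The second extension is new already for ordinary categories. We also show that every algebra for the induced monad on the homotopy $1$-category lifts uniquely to a coherent algebra, and that a system for given diagram shapes extends uniquely to their saturations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Previous results}
Korostenski and Tholen \cite{KT} identified orthogonal factorisation systems with pseudoalgebras for the monad $C\mapsto C^{[1]}$. Rosebrugh and Wood \cite{RW} showed that the coherence axioms for these pseudoalgebras can be dispensed with.

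Garner \cite{Ga} replaced arrows by \emph{cylinders}, that is, natural families of maps from one small diagram to another, to be factored as a cocone followed by a cone. For ordinary locally small categories he proved that the Isbell envelope \cite{Is} is the free cylinder factorisation system, that these systems are pseudomonadic, and that the lax and colax morphisms are the functors preserving one of the two classes. He gave the same results for any pair of \emph{saturated} classes of weights, in the sense of \cite{AK}.

In higher category theory, Gei\ss\ \cite{Ge} recently proved that $\infty$-categories with a factorisation system are monadic over $\infty$-categories. This is the unenriched case of single arrows. Factorisation systems on enriched $\infty$-categories are studied by Gepner and Heine \cite{GHe}.

\subsection*{Definitions}
Fix a presentably monoidal $\infty$-category $\V$, not necessarily symmetric. Examples are sets, abelian groups, a quantale, spaces, spectra and $(\infty,n)$-categories. \emph{Category} means $\V$-enriched $\infty$-category, with a possibly large space of objects and with hom-objects in $\V$. Functors and natural transformations are enriched. Limits and colimits in a category are small and weighted. Categories form an $(\infty,2)$-category $\CAT$ with hom-$\infty$-categories $\Fun(C,D)$, whose mapping spaces we denote by $\Nat(F,G)$. Full subcategories and classes of arrows are always closed under equivalence.

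Let $PC$ and $\Pd C=P(C^{\mathrm{op}})^{\mathrm{op}}$ be the free cocompletion and free completion of $C$. Both are full subcategories of $BC:=P\Pd C$. A functor $F\colon C\to D$ induces $F_*\colon BC\to BD$.

A \emph{cylinder} in $C$ is an arrow $\varphi\to\psi$ of $BC$ with $\varphi\in PC$ and $\psi\in\Pd C$. It is a \emph{cocone} if $\psi\in C$, and a \emph{cone} if $\varphi\in C$. The \emph{Isbell envelope} $IC\subset (BC)^{[1]}$ is the full subcategory of cylinders. It has domain and codomain functors $\pi_1\colon IC\to PC$ and $\pi_2\colon IC\to \Pd C$, and there is a fully faithful functor $Y\colon C\to IC$, $c\mapsto 1_c$. We write $IF\colon IC\to ID$ for the functor induced by $F_*$.

Arrows $f\colon a\to b$ and $g\colon c\to d$ of a category $K$ are \emph{orthogonal}, $f\perp g$, if
\[
\gamma(f,g)\colon K(b,c)\longrightarrow K(a,c)\times_{K(a,d)}K(b,d)
\]
is invertible in $\V$.

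\begin{defn}
An \emph{admissible class} $\W$ assigns to each category $C$ a full subcategory $\W C\subset IC$ such that:
\begin{itemize}
\item[(W1)] $Yc\in\W C$ for all $c\in C$;
\item[(W2)] $IF(\W C)\subset \W D$ for all $F\colon C\to D$;
\item[(W3)] if a cocone $p$ and a cone $q$ have composite $qp\in\W C$, then $p,q\in \W C$.
\end{itemize}
\end{defn}

For example, take \emph{any} two classes of small weights, each containing the trivial weight. Let $\W C$ consist of the cylinders $\varphi\to\psi$ where $\varphi$ is a colimit of objects of $C$ with weight in the first class, and $\psi$ is a limit of objects of $C$ with weight in the second. This class is admissible.

\begin{defn}
A \emph{$\W$-system} on $D$ is a class $\E\subset\W D$ of cocones and a class $\M\subset \W D$ of cones such that $\E\perp\M$ in $BD$, and every member of $\W D$ is a composite $qp$ with $p\in\E$ and $q\in\M$. A \emph{morphism} is a functor preserving both classes. We write $\CFS_\W$ for the $(\infty,2)$-category of categories with a $\W$-system, in which $\CFS_\W(C,D)\subset\Fun(C,D)$ is full on the morphisms.
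\end{defn}

Suppose $\V=\mathrm{Set}$. An arrow $\colim_i c_i\to\lim_j d_j$ of $BC$ is then a natural family of maps $c_i\to d_j$, and Garner's orthogonality is orthogonality of the corresponding arrows of $BC$. His two classes determine each other by orthogonality, so membership in them depends only on these arrows. Thus $\W=I$ gives his cylinder factorisation systems. For any $\V$, the class $\W C=C^{[1]}$ gives enriched orthogonal factorisation systems.

\subsection*{Results}

\begin{mainthm}\label{A}
Let $\W$ be any admissible class.
\begin{enumerate}
\item For every $C$ there is a full subcategory $TC$, with $\W C\subset TC\subset IC$, and a $\W$-system on it, such that
\[
Y^*\colon \CFS_\W(TC,D)\longrightarrow \Fun(C,D)
\]
is an equivalence for all $D\in\CFS_\W$. So the forgetful functor $U\colon\CFS_\W\to\CAT$ has a left adjoint, and $T$ is a monad on $\CAT$. Write $A_D\colon TD\to D$ for the counit and $\mu_C=A_{TC}$ for the multiplication.
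\item $U$ is monadic: $\CFS_\W$ is the $(\infty,2)$-category of $T$-algebras.
\item $U$ is also monadic on homotopy $1$-categories. More precisely:
\begin{enumerate}
\item $(\E,\M)\mapsto A_D$ is a bijection from the $\W$-systems on $D$ to the equivalence classes of functors $A\colon TD\to D$ for which there exist equivalences $AY\simeq 1$ and $A\circ TA\simeq A\circ\mu_D$;
\item a functor $F\colon C\to D$ between categories with $\W$-systems is a morphism if and only if there exists an equivalence $A_D\circ TF\simeq F\circ A_C$.
\end{enumerate}
No conditions are imposed on these equivalences.
\item A functor $F\colon C\to D$ between categories with $\W$-systems preserves $\M$ if and only if there is a transformation $\kappa\colon A_D\circ TF\Rightarrow F\circ A_C$ with $\kappa Y$ invertible. In that case, for all $G\colon C\to D$ and $n\ge1$, restriction to $C$ is an equivalence
\[
\Nat\big(A_D^{(n)}\circ T^nG,\;F\circ A^{(n)}_C\big)\simeq\Nat(G,F),
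\]
where $A^{(0)}=1$ and $A^{(n)}=A\circ TA^{(n-1)}$. The dual statement holds for $\E$.
\end{enumerate}
\end{mainthm}

When $\V$ is an ordinary category, the cases $n=1,2$ of (4) identify the lax algebra morphisms with the functors preserving $\M$.

The second theorem identifies $T$. A \emph{saturated class} $\Phi\subset P$ is a family of full subcategories $C\subset\Phi C\subset PC$ such that any cocontinuous functor $PC\to PD$ sending $C$ into $\Phi D$ sends $\Phi C$ into $\Phi D$. Saturated classes $\Psi\subset\Pd$ are defined dually. Let $I_{\Phi,\Psi}$ be the admissible class of cylinders from $\Phi C$ to $\Psi C$.

\begin{mainthm}\label{B}\leavevmode
\begin{enumerate}
\item If $\W=I_{\Phi,\Psi}$ with $\Phi,\Psi$ saturated, then $T=I_{\Phi,\Psi}$. In particular $TC=IC$ for the class of all cylinders, and $TC=C^{[1]}$ for the class of arrows.
\item Let $\KK,\LL$ be classes of small unenriched $\infty$-categories, each containing the point. Let $\W C$ consist of the cylinders from conical $\KK$-shaped colimits of objects of $C$ to conical $\LL$-shaped limits of objects of $C$. Let $\Phi C\subset PC$ and $\Psi C\subset \Pd C$ be the closures of $C$ under these colimits and limits respectively. Then every $\W$-system extends uniquely to an $I_{\Phi,\Psi}$-system, the morphisms are the same, and $T=I_{\Phi,\Psi}$.
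\item For $\V=\mathrm{Set}$ there are classes of weights for which $T\subset I$ is not of the form $I_{\Phi,\Psi}$.
\end{enumerate}
\end{mainthm}

\subsection*{What is new}
Garner's theorems are parts (1), (2) and (4) of Theorem~\ref{A} for $\V=\mathrm{Set}$ and $\W=T=I_{\Phi,\Psi}$. Gei\ss's monadicity theorem follows from part (2) with $\V$ the spaces and $\W C=C^{[1]}$, by restricting to small categories. To our knowledge the following are new.

\emph{The base.} We treat cylinders in $\infty$-categories, and arbitrary enrichment. Even for arrows, this gives monadicity of enriched factorisation systems on, for example, spectral categories and $(\infty,n)$-categories.

\emph{No saturation.} This is new for ordinary categories, and by Theorem~\ref{B}(3) it produces submonads of $I$ outside Garner's family. Theorem~\ref{B}(2) is also new there. It shows, for example, that a full cylinder factorisation system exists as soon as one has a system for discrete diagrams and parallel pairs.

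\emph{No coherence.} By parts (2) and (3) of Theorem~\ref{A}, an algebra in the homotopy $1$-category lifts uniquely to a fully coherent algebra. For ordinary categories and arrows this is due to \cite{RW}. For ordinary categories and saturated classes it can be extracted from the proof in \cite[\S4]{Ga}.

The use of canonical cocones and cones, and the retract argument in Section~\ref{s:lax}, follow Garner. The definition of $T$ as a closure is modelled on Kelly's free cocompletion under a class of weights \cite[\S5.7]{Ke}. Lemma~\ref{pairs}(b) is an enriched form of part of \cite[5.2.8.17]{HTT}. Lemma~\ref{unital} for ordinary arrows goes back to \cite{KT}.

\section{Preliminaries}

We use the following standard facts. For the foundations see \cite{GH,Hi,He1}, and for weighted colimits and free cocompletions see \cite{He2}.

\begin{itemize}
\item[(F1)] A fully faithful, essentially surjective functor is an equivalence. A natural transformation with invertible components is invertible. $\CAT$ has pullbacks, computed on spaces of objects and on hom-objects. It has cotensors $K^J$ by finite posets $J$. The objects of $K^J$ are the $J$-diagrams in $K$, and naturally
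\[
K^J(s,t)\simeq\lim_{i\le j}K(s_i,t_j),
\]
the limit being over the twisted arrow poset. Pointwise limits and colimits are limits and colimits in $K^J$.

\item[(F2)] $PC$ is cocomplete, contains $C$ as a full subcategory, and is generated by $C$ under colimits. The functors $PC(c,-)$, $c\in C$, are cocontinuous. For cocomplete $K$, restriction is an equivalence from cocontinuous functors $PC\to K$ to $\Fun(C,K)$. The inclusion $C\to PC$ preserves limits, and $P$ preserves fully faithful functors. (For small $C$, $PC$ is the category of presheaves. In general it is the filtered union of the $PC_0$ over small full subcategories $C_0\subset C$.)

\item[(F3)] An enriched functor $G\colon K\to L$ has an enriched left adjoint if every $x\in L$ has an arrow $x\to Gx'$ inducing equivalences $K(x',k)\simeq L(x,Gk)$ for all $k$. A transformation $1\Rightarrow GF$ whose components have this property is the unit of an adjunction $F\dashv G$.

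\item[(F4)] A functor $U$ of $(\infty,2)$-categories is monadic if it has a left adjoint, is conservative, and every $U$-split simplicial object has a conical colimit preserved by $U$. Here ``conical'' means that the universal property holds for hom-$\infty$-categories. This is the enriched version \cite[Corollary 5.53]{He3} of \cite[Theorem 4.7.3.5]{HA}.
\end{itemize}

By (F2), the full inclusion $PC\subset BC$ is cocontinuous and the full inclusion $\Pd C\subset BC$ is continuous. The functor $F_*$ extends $F$, and it restricts to a cocontinuous functor $PC\to PD$ and a continuous functor $\Pd C\to\Pd D$. The assignment $F\mapsto F_*$ preserves full faithfulness, and preserves identities and composites up to equivalence. These properties of $B$ are self-dual, with $C^{\mathrm{op}}$ enriched in the reverse of $\V$. The arguments that we dualise use no other properties of $B$. For a full subcategory $Z\subset C$ we regard $BZ$ as a full subcategory of $BC$.

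For $f\colon a\to b$ and $g\colon c\to d$ in $K$ there are canonical arrows
\[
\overline f\colon f\to 1_b,\qquad \underline g\colon 1_c\to g
\]
in $K^{[1]}$. The map $\gamma(f,g)$ is $K(b,c)\simeq K^{[1]}(1_b,1_c)\to K^{[1]}(f,g)$, given by composition with them. Since $K^{[1]}(f,1_c)\simeq K(b,c)$, we have $f\perp g$ if and only if $K^{[1]}(f,\underline g)$ is invertible.

It follows that the arrows left orthogonal to $g$ are closed under retracts and colimits in $K^{[1]}$. By pasting of pullbacks they are closed under composition and under \emph{cancellation}: if $f$ and $f'f$ belong to the class, so does $f'$. The dual statements hold on the right. If $f\perp f$, then $f$ is invertible, by lifting in the identity square.

\begin{lemma}\label{pointwise}
Let $f,g\colon Z\to K^{[1]}$ be functors with $f_z\perp g_{z'}$ for all $z,z'$. Then $f$ and $g$ are orthogonal as arrows of the $\infty$-category $\Fun(Z,K)$.
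\end{lemma}

\begin{proof}
Put $g'=1_{\operatorname{dom}g}$. The transformation $\underline g\colon g'\Rightarrow g$ induces equivalences $K^{[1]}(f_z,g'_{z'})\to K^{[1]}(f_z,g_{z'})$. By (F1), the induced functor of comma categories $f\downarrow g'\to f\downarrow g$ over $Z\times Z$ is fully faithful and essentially surjective. Taking spaces of lifts of the diagonal $Z\to Z\times Z$ gives $\Nat(f,g')\simeq\Nat(f,g)$. This is the assertion.
\end{proof}

\begin{lemma}\label{pairs}\leavevmode
\begin{enumerate}
\item[(a)] Let $Z\to K^{[2]}$ be a functor sending $z$ to a composable pair $(l_z,r_z)$, with middle object $a_z$ and composite $c_z=r_zl_z$. Then the square
\[
\begin{CD}
Z(z,z') @>{a}>> K(a_z,a_{z'})\\
@V{c}VV @VV{\gamma(l_z,r_{z'})}V\\
K^{[1]}(c_z,c_{z'}) @>{\beta}>> K^{[1]}(l_z,r_{z'})
\end{CD}
\]
commutes, where $\beta$ is composition with $(1,r_z)\colon l_z\to c_z$ and $(l_{z'},1)\colon c_{z'}\to r_{z'}$.
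\item[(b)] If $s,t\in K^{[2]}$ and $s_{01}\perp t_{12}$, then $K^{[2]}(s,t)\to K^{[1]}(s_{02},t_{02})$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the poset of maps $[1]\to[2]$ we have $01\le 11\le 12$ and $01\le 02\le 12$. So the transformation $l\Rightarrow r$ of functors $Z\to K^{[1]}$ factors both through $1_a$ and through $c$. By naturality, both composites in the square are the map $Z(z,z')\to K^{[1]}(l_z,l_{z'})\to K^{[1]}(l_z,r_{z'})$ that it induces.

(b) Put $H_{ij}=K(s_i,t_j)$, so that $K^{[2]}(s,t)=\lim_{i\le j}H_{ij}$. The hypothesis says that $H_{11}\simeq H_{01}\times_{H_{02}}H_{12}$. Thus the diagram is right Kan extended from its part without $H_{11}$, which is
\[
H_{00}\to H_{01}\to H_{02}\leftarrow H_{12}\leftarrow H_{22}.
\]
The limit of this part is $H_{00}\times_{H_{02}}H_{22}$.
\end{proof}

\section{The factorisation functor of a system}\label{s:fact}

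Fix an admissible class $\W$. In this section $(\E,\M)$ is a $\W$-system on $D$.

\begin{lemma}\label{determine}
A cocone $p\in\W D$ lies in $\E$ if and only if $p\perp\M$, and dually for cones. Hence the identities of $D$ lie in $\E$ and in $\M$, and two $\W$-systems with $\E\subset\E'$ and $\M\subset\M'$ are equal.
\end{lemma}

\begin{proof}
Suppose $p\perp\M$, and write $p=me$ with $e\in\E$ and $m\in\M$. By cancellation $m\perp m$. So $m$ is invertible and $p\in\E$. The other claims follow at once.
\end{proof}

Let $\Eb$ be the smallest class of arrows of $PD$ that contains $\E$ and is closed under composition, cancellation, and colimits in $(PD)^{[1]}$. It contains all equivalences. Define $\Mb$ in $\Pd D$ dually. The closure properties of orthogonality give first $\Eb\perp\M$ and then
\[
\Eb\perp\Mb .
\]
In particular, a cocone in $\Eb\cap\W D$ lies in $\E$. If a functor $F$ preserves $\E$, then $F_*$ preserves $\Eb$, and dually. Since $PZ$ is generated by $Z$ under colimits, we also have:
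\begin{itemize}
\item[$(*)$] If $\tau$ is a transformation between cocontinuous functors $PZ\to PD$ and $\tau_z\in\Eb$ for all $z\in Z$, then every component of $\tau$ lies in $\Eb$.
\end{itemize}

Let $D^\sharp\subset ID$ be the full subcategory of cylinders that factor as a cocone in $\Eb$ followed by a cone in $\Mb$. It contains $\W D$. By Lemma~\ref{pairs}(b), composition is an equivalence from the full subcategory of $(BD)^{[2]}$ on such pairs to $D^\sharp$. Its inverse gives a functor $A_D\colon D^\sharp\to D$ and a natural factorisation
\[
\pi_1X\xrightarrow{\;e_X\;}A_DX\xrightarrow{\;m_X\;}\pi_2X,\qquad e_X\in\Eb,\quad m_X\in\Mb,
\]
of each $X\in D^\sharp$. Any other such factorisation of $X$ is equivalent to this one. In particular $eY$ and $mY$ are invertible, so $A_DY\simeq 1$. The counit in Theorem~\ref{A} will be a restriction of this $A_D$.

\begin{lemma}\label{recover}
A cocone $p\in\W D$ lies in $\E$ if and only if $A_D(\overline p)$ is invertible. A cone $q\in\W D$ lies in $\M$ if and only if $A_D(\underline q)$ is invertible.
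\end{lemma}

\begin{proof}
Let $v$ be the codomain of $p$. Naturality gives $m_{Yv}\circ A_D(\overline p)\simeq m_p$, so $A_D(\overline p)$ is invertible exactly when $m_p$ is. If $p\in\E$, then $(p,1_v)$ is a factorisation of $p$, so $m_p$ is invertible. If $m_p$ is invertible, then $p\simeq e_p\in\Eb$, so $p\in\E$. The second statement is dual.
\end{proof}

\section{Factorisations in the Isbell envelope}

Fix a category $C$ and put $N=IC$. Let $R\colon PN\to PC$ be the cocontinuous extension of $\pi_1$, and let $\Rd\colon\Pd N\to\Pd C$ be the continuous extension of $\pi_2$.

\begin{lemma}\label{adj}
The functor $Y_*\colon PC\to PN$ is left adjoint to $R$, with invertible unit. Dually, $Y_*\colon\Pd C\to\Pd N$ is right adjoint to $\Rd$, with invertible counit.
\end{lemma}

\begin{proof}
Since $\pi_1Y$ is the inclusion $C\subset PC$, we have $1\simeq RY_*$. By (F3) it remains to show that
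\[
R\colon PN(Y_*\varphi,\Theta)\to PC(\varphi,R\Theta)
\]
is invertible. Both sides turn colimits in $\varphi$ into limits, so we may take $\varphi=c\in C$. Both sides are then cocontinuous in $\Theta$, so we may take $\Theta=X\in N$. Finally,
\[
N(Yc,X)=BC(c,\pi_1X)\times_{BC(c,\pi_2X)}BC(c,\pi_2X)\simeq PC(c,\pi_1X).\qedhere
\]
\end{proof}

\begin{lemma}\label{kan}
Let $YC\subset Z\subset N$ be a full subcategory. Let $K$ be cocomplete, $S\colon PC\to K$ cocontinuous, and $G\colon Z\to K$ any functor.
\begin{enumerate}
\item[(a)] Restriction $\Nat(S\pi_1,G)\to\Nat(S\pi_1Y,GY)$ is an equivalence.
\item[(b)] If $\tau,\tau'\colon S\pi_1\Rightarrow G$ are both invertible on $YC$, then $\tau'\simeq\tau\alpha$ for some automorphism $\alpha$ of $S\pi_1\colon Z\to K$.
\end{enumerate}
The dual statements hold for $\pi_2$ and complete $K$.
\end{lemma}

\begin{proof}
The adjunction $Y_*\dashv R$ restricts to one between $PC$ and $PZ$. So precomposition with $R$ is left adjoint to precomposition with $Y_*$, with invertible unit. Let $\widehat G\colon PZ\to K$ be the cocontinuous extension of $G$. Then $\Nat(SR,\widehat G)\to\Nat(SRY_*,\widehat GY_*)$ is an equivalence. By (F2) this is the map in (a).

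For (b), use (a) with $G=S\pi_1$ to extend $(\tau Y)^{-1}(\tau'Y)$ and its inverse. By (a), the extensions are mutually inverse, and the first of them, $\alpha$, satisfies $\tau\alpha\simeq\tau'$.
\end{proof}

\begin{lemma}\label{canonical}
There are transformations $\varepsilon\colon Y_*R\Rightarrow 1_{PN}$ and $\delta\colon 1_{\Pd N}\Rightarrow Y_*\Rd$ such that:
\begin{enumerate}
\item[(a)] $R\varepsilon$ and $\Rd\delta$ are invertible, and so are $\varepsilon_{Yc}$ and $\delta_{Yc}$ for $c\in C$;
\item[(b)] naturally in $X=(\varphi\to\psi)\in N$, the composite $Y_*\varphi\xrightarrow{\varepsilon_X}X\xrightarrow{\delta_X}Y_*\psi$ is the image $Y_*(X)$ of the arrow $X$ of $BC$;
\item[(c)] $\varepsilon_\Theta\perp\delta_\Xi$ for all $\Theta\in PN$ and $\Xi\in\Pd N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the counit $\varepsilon$ and the unit $\delta$ from Lemma~\ref{adj}. They satisfy (a). The two sides of (b) are transformations $Y_*\pi_1\Rightarrow Y_*\pi_2$ of functors $N\to BN$, both invertible on $YC$. By Lemma~\ref{kan}(b) they differ by an automorphism of $Y_*\pi_1$, which extends to $Y_*R$ by (F2). Precomposing $\varepsilon$ with this automorphism gives (b) and keeps (a).

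For (c), apply Lemma~\ref{pairs}(a) to $(\varepsilon,\delta)\colon N\to(BN)^{[2]}$, at objects $X=(\varphi\to\psi)$ and $X'=(\varphi'\to\psi')$. The top map of the square is invertible because $N\subset BN$ is full. The left map is invertible by (b), because $Y_*$ is fully faithful. The map $\beta$ is a map of pullbacks over $BN(Y_*\varphi,Y_*\psi')$, induced by
\[
BN(Y_*\varphi,\varepsilon_{X'})\qquad\text{and}\qquad BN(\delta_X,Y_*\psi').
\]
These two maps are invertible by Lemma~\ref{adj} and (a). Hence the right map of the square is invertible, that is, $\varepsilon_X\perp\delta_{X'}$.

The functor $\Theta\mapsto\varepsilon_\Theta$ into $(BN)^{[1]}$ is cocontinuous, and $\Xi\mapsto\delta_\Xi$ is continuous. So (c) follows from the closure properties of orthogonality.
\end{proof}

Let $\mathsf E$ be the class of arrows of $PN$ inverted by $R$, and $\mathsf M$ the class of arrows of $\Pd N$ inverted by $\Rd$. Let $r\colon\Theta\to\Xi$ be a cylinder in $N$. Since $Y_*$ is fully faithful, there is an essentially unique cylinder $\langle r\rangle\colon R\Theta\to\Rd\Xi$ in $C$ with
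\begin{equation}\label{mid}
Y_*\langle r\rangle\simeq\delta_\Xi\circ r\circ\varepsilon_\Theta .
\end{equation}

\begin{prop}\label{envelope}
We have $\mathsf E\perp\mathsf M$. Every cylinder $r\colon\Theta\to\Xi$ in $N$ factors as
\[
\Theta\xrightarrow{\;p\;}\langle r\rangle\xrightarrow{\;q\;}\Xi,\qquad p\in\mathsf E,\quad q\in\mathsf M,\quad p\,\varepsilon_\Theta\simeq\varepsilon_{\langle r\rangle}.
\]
For every $F\colon C\to D$, the functor $(IF)_*$ preserves $\mathsf E$ and $\mathsf M$.
\end{prop}

\begin{proof}
Let $f\colon\Theta\to\Theta'$ lie in $\mathsf E$. Then
\begin{equation}\label{nat}
f\circ\varepsilon_\Theta\simeq\varepsilon_{\Theta'}\circ Y_*Rf,\qquad\text{with $Y_*Rf$ invertible.}
\end{equation}
By Lemma~\ref{canonical}(c) and cancellation, $f\perp\delta_\Xi$ for all $\Xi$. The dual cancellation now gives $f\perp\mathsf M$.

Put $X=\langle r\rangle$. By \eqref{mid} and Lemma~\ref{canonical}(b), $\delta_X\varepsilon_X\simeq(\delta_\Xi r)\varepsilon_\Theta$. Since $\varepsilon_\Theta\perp\delta_X$, there is $p\colon\Theta\to X$ with
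\[
p\varepsilon_\Theta\simeq\varepsilon_X,\qquad \delta_Xp\simeq\delta_\Xi r.
\]
The first equation and Lemma~\ref{canonical}(a) give $p\in\mathsf E$. So $p\perp\delta_\Xi$, and the second equation yields $q\colon X\to\Xi$ with $qp\simeq r$ and $\delta_\Xi q\simeq\delta_X$. The last equation gives $q\in\mathsf M$.

Finally $R\circ (IF)_*\simeq F_*\circ R$ on $PN$, since both functors are cocontinuous and they agree on $N$. The same holds for $\Rd$.
\end{proof}

These factorisations are essentially unique by Lemma~\ref{pairs}(b). Hence
\begin{equation}\label{midnat}
IF\langle r\rangle\simeq\langle (IF)_*r\rangle,\qquad \langle Y_*(X)\rangle\simeq X,
\end{equation}
the second by Lemma~\ref{canonical}(a),(b).

\section{Freeness}

Call a full subcategory $Z\subset IC$ \emph{closed} if $\langle r\rangle\in Z$ for every $r\in\W Z$. By Proposition~\ref{envelope} and (W3), a closed $Z$ carries a $\W$-system, consisting of the cocones in $\mathsf E\cap\W Z$ and the cones in $\mathsf M\cap\W Z$. By (W2), intersections of closed subcategories are closed.

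\begin{defn}
$TC$ is the smallest closed subcategory of $IC$ containing $YC$, with this $\W$-system.
\end{defn}

If $X\in\W C$, then $Y_*(X)\in\W TC$, so $X\in TC$ by \eqref{midnat}. Thus $\W C\subset TC$. Also by \eqref{midnat}, the preimage under $IF$ of a closed subcategory is closed. So $IF$ restricts to a functor $TF\colon TC\to TD$. It is a morphism by Proposition~\ref{envelope} and (W2), and $TF\circ Y\simeq Y\circ F$.

\begin{lemma}\label{sharp}
Let $D$ carry a $\W$-system. Then $D^\sharp\subset ID$ is closed and $A_D\colon D^\sharp\to D$ is a morphism. In particular $TD\subset D^\sharp$, and $A_D$ restricts to a morphism $TD\to D$.
\end{lemma}

\begin{proof}
Write $Z=D^\sharp$ and $A=A_D$. Since $Z\supset YD$, the transformations $\varepsilon$ and $\delta$ restrict to $PZ$ and $\Pd Z$. We have $A_*Y_*\simeq1$. So on $Z$ both $A_*\varepsilon$ and $e$ are transformations $\pi_1\Rightarrow A$, and both are invertible on $YD$. By Lemma~\ref{kan}(b) they differ by an automorphism of $\pi_1$. Thus $A_*\varepsilon_X\in\Eb$ for $X\in Z$. By $(*)$ and duality,
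\[
A_*\varepsilon_\Theta\in\Eb\quad(\Theta\in PZ),\qquad A_*\delta_\Xi\in\Mb\quad(\Xi\in\Pd Z).
\]

Let $r\colon\Theta\to\Xi$ lie in $\W Z$. Applying $A_*$ to \eqref{mid} gives an equivalence of cylinders
\[
\langle r\rangle\simeq A_*\delta_\Xi\circ A_*r\circ A_*\varepsilon_\Theta .
\]
The middle arrow lies in $\W D$, so it has an $(\E,\M)$-factorisation. As $\Eb$ and $\Mb$ are closed under composition, $\langle r\rangle\in Z$. So $Z$ is closed.

Let $p\in\mathsf E\cap\W Z$ be a cocone. Applying $A_*$ to \eqref{nat} with $f=p$ and cancelling gives $A_*p\in\Eb$. Since $A_*p$ is a cocone in $\W D$, it lies in $\E$. Dually $A$ preserves $\M$.
\end{proof}

\begin{lemma}\label{generated}
For $X\in TC$ we have $\varepsilon_X\in\Eb$ and $\delta_X\in\Mb$, where these classes are formed from the $\W$-system on $TC$.
\end{lemma}

\begin{proof}
Let $Z\subset TC$ consist of those $X$ with $\varepsilon_X\in\Eb$. It contains $YC$. Let $r\colon\Theta\to\Xi$ lie in $\W Z$, and factor it as in Proposition~\ref{envelope}. Then $\langle r\rangle\in TC$, and $p\in\E$ by (W2) and (W3). By $(*)$, $\varepsilon_\Theta\in\Eb$. Hence $\varepsilon_{\langle r\rangle}\simeq p\varepsilon_\Theta\in\Eb$. So $Z$ is closed, and $Z=TC$. The claim for $\delta$ is dual.
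\end{proof}

\begin{prop}\label{ff}
Let $D$ carry a $\W$-system. Let $F,G\colon TC\to D$ be functors such that $F$ preserves $\E$ and $G$ preserves $\M$. Then restriction $\Nat(F,G)\to\Nat(FY,GY)$ is an equivalence.
\end{prop}

\begin{proof}
Put $F'=(FY)_*\pi_1\colon TC\to PD$ and $G'=(GY)_*\pi_2\colon TC\to\Pd D$. By Lemma~\ref{generated}, the transformation $F_*\varepsilon\colon F'\Rightarrow F$ has components in $\Eb$, and $G_*\delta\colon G\Rightarrow G'$ has components in $\Mb$. By Lemma~\ref{pointwise}, the square
\[
\begin{CD}
\Nat(F,G) @>>> \Nat(F,G')\\
@VVV @VVV\\
\Nat(F',G) @>>> \Nat(F',G')
\end{CD}
\]
is a pullback. Restriction along $Y$ maps it to a square of equivalences, by Lemma~\ref{canonical}(a), and such a square is also a pullback.

Restriction is an equivalence at the two lower corners by Lemma~\ref{kan}(a) with $K=BD$. It is an equivalence at the upper right corner by the dual lemma with $K=\Pd D$. Hence it is an equivalence at the remaining corner.
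\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(1)]
The functor $Y^*$ is fully faithful by Proposition~\ref{ff}. For $F\colon C\to D$, the composite $A_D\circ TF$ is a morphism by Lemma~\ref{sharp}, and it restricts to $F$. So $Y^*$ is an equivalence, and $U$ has a left adjoint by (F3). By uniqueness of extensions, this adjoint sends $F$ to $TF$, and its counit at $D$ is $A_D\colon TD\to D$.
\end{proof}

\section{Monadicity}

We first prove the statement about homotopy categories and then deduce the coherent one.

\begin{lemma}\label{unital}
Let $D$ be any category and $A\colon TD\to D$ any functor with $AY\simeq1$. Let $p\colon\varphi\to v$ be a cocone and $q\colon w\to\psi$ a cone, both objects of $TD$. If $A(\overline p)$ and $A(\underline q)$ are invertible, then $p\perp q$.
\end{lemma}

\begin{proof}
We show that $\gamma(p,q)$ has both a retraction and a section. The composite
\[
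D(v,w)\xrightarrow{\gamma(p,q)}TD(p,q)\xrightarrow{\;A\;}D(Ap,Aq)
\]
is the action of $AY$, followed by composition with $A(\overline p)$ and $A(\underline q)$. It is therefore invertible, and $\gamma(p,q)$ has a retraction.

Now apply Lemma~\ref{pairs}(a) to
\[
(l,r)=(A_*\varepsilon,A_*\delta)\colon TD\to(BD)^{[2]},
\]
with $z=p$ and $z'=q$. By Lemma~\ref{canonical}(b) and $A_*Y_*\simeq 1$, the functor $c$ is equivalent to the inclusion $TD\subset(BD)^{[1]}$. So the left map of the square is invertible.

The transformation $r\colon A\Rightarrow A_*Y_*\pi_2$ is invertible at $Yv$, and both of these functors invert $\overline p\colon p\to Yv$. Hence $r_p$ is invertible. Dually $l_q$ is invertible. So $l_p\to c_p$ and $c_q\to r_q$ are invertible, and therefore so is $\beta$. The square now shows that $\gamma(l_p,r_q)$ has a section. Since $l_p\simeq c_p\simeq p$ and $r_q\simeq c_q\simeq q$, so does $\gamma(p,q)$.
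\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(3)]
(a) The counit $A_D$ satisfies the two equations, as for any adjunction. It determines $(\E,\M)$ by Lemma~\ref{recover}. So the map is well defined and injective.

Let $A\colon TD\to D$ satisfy the two equations. Define
\[
\E_A=\{\text{cocones }p\in\W D: A(\overline p)\text{ is invertible}\},\quad
\M_A=\{\text{cones }q\in\W D: A(\underline q)\text{ is invertible}\}.
\]
These classes are orthogonal by Lemma~\ref{unital}.

Let $p$ be an $\E$-cocone of $TD$, so that $p\in\W TD\subset TTD$. By Lemma~\ref{recover}, $\mu_D=A_{TD}$ inverts $\overline p$. Hence so does $A\circ TA\simeq A\circ\mu_D$. Since $TA(\overline p)=\overline{A_*p}$, this says that $A_*p\in\E_A$. Dually, $A_*$ sends the $\M$-cones of $TD$ into $\M_A$.

For $X\in\W D$, factor $Y_*(X)\in\W TD$ using the system on $TD$, and apply $A_*$. This gives an $(\E_A,\M_A)$-factorisation of $A_*Y_*(X)\simeq X$. Thus $(\E_A,\M_A)$ is a $\W$-system, and $A$ is a morphism into it with $AY\simeq1$. By part (1), $A\simeq A_D$.

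(b) If $F$ is a morphism, then $A_D\circ TF$ and $F\circ A_C$ are morphisms restricting to $F$. They are equivalent by part (1). Conversely, suppose they are equivalent, and let $p$ be an $\E$-cocone of $C$. Then $A_C$ inverts $\overline p$, so $A_D$ inverts $TF(\overline p)=\overline{F_*p}$. Hence $F_*p\in\E$ by Lemma~\ref{recover}. Dually $F$ preserves $\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
We check the hypotheses of (F4). There is a left adjoint by part (1). If a morphism is an equivalence of categories, then it identifies the two systems by Lemma~\ref{determine}, so its inverse is a morphism. Thus $U$ is conservative.

Let $D_\bullet$ be a simplicial object of $\CFS_\W$ such that $UD_\bullet$ is split, with augmentation $u\colon D_0\to D$. In the ordinary category $\Ho\CAT$,
\[
D_1\rightrightarrows D_0\xrightarrow{\;u\;}D
\]
is a split coequaliser of two maps of algebras for the ordinary monad $\Ho T$. By the elementary direction of Beck's theorem, $D$ has a $\Ho T$-algebra structure for which $u$ is an algebra map. Since $Tu$ is a split epimorphism, a map $G$ from $D$ to another algebra is an algebra map if and only if $Gu$ is.

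By part (3), $D$ therefore carries a $\W$-system for which $u$ is a morphism. Moreover, for $D'\in\CFS_\W$, a functor $G\colon D\to D'$ is a morphism if and only if $Gu$ is. All the functors in the augmented simplicial object are now morphisms, so it lifts to $\CFS_\W$.

Split colimits are preserved by every functor, so
\[
\Fun(D,D')\simeq\lim_{[n]\in\Delta}\Fun(D_n,D').
\]
The full subcategory $\lim_n\CFS_\W(D_n,D')$ of the right side corresponds to those $G$ for which $Gu$ is a morphism, that is, to $\CFS_\W(D,D')$. So $D$ is a conical colimit of $D_\bullet$, and $U$ preserves it.
\end{proof}

\section{Lax morphisms}\label{s:lax}

\begin{proof}[Proof of Theorem \ref{A}(4)]
Suppose $F$ preserves $\M$. For $n\geq1$, the functor $A_D^{(n)}\circ T^nG$ is a morphism and $F\circ A_C^{(n)}$ preserves $\M$. Their restrictions along $Y\colon T^{n-1}C\to T^nC$ are the corresponding functors for $n-1$. Proposition~\ref{ff} and induction give the stated equivalence. For $n=1$ and $G=F$, the identity of $F$ extends to the required $\kappa$.

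Conversely, let $\kappa$ be given. The transformations
\[
m\,TF\quad\text{and}\quad (F_*m)\circ\kappa\;\colon\; A_D\circ TF\Longrightarrow F_*\pi_2
\]
of functors $TC\to\Pd D$ are both invertible on $YC$. By the dual of Lemma~\ref{kan}(b), $(F_*m)\circ\kappa\simeq\alpha\circ(m\,TF)$ for an automorphism $\alpha$ of $F_*\pi_2$.

Let $q\colon w\to\psi$ be an $\M$-cone of $C$ and put $q'=F_*q$. We obtain maps in $(BD)^{[1]}$
\[
q'\xrightarrow{\;(e_{q'},\,1)\;}m_{q'}\xrightarrow{\;(\kappa_q,\,\alpha_q)\;}F_*m_q .
\]
The transformation $\kappa\circ(e\,TF)\colon F_*\pi_1\Rightarrow FA_C$ is invertible at $Yw$. Both of these functors invert $\underline q\colon Yw\to q$, the second by Lemma~\ref{recover}. So $\kappa_qe_{q'}$ is invertible, and hence so is the displayed composite. Thus $q'$ is a retract of $m_{q'}\in\Mb$. It follows that $\E\perp q'$, and $q'\in\M$ by Lemma~\ref{determine}.
\end{proof}

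\section{Identifying the monad}

\begin{proof}[Proof of Theorem \ref{B}(1)]
Put $Z=I_{\Phi,\Psi}C$. We know that $Z\subset TC$. The cocontinuous functor $R\colon PZ\to PC$ sends $Z$ into $\Phi C$, so it sends $\Phi Z$ into $\Phi C$. Dually $\Rd$ sends $\Psi Z$ into $\Psi C$. For $r\colon\Theta\to\Xi$ in $\W Z$, the cylinder $\langle r\rangle\colon R\Theta\to\Rd\Xi$ therefore lies in $Z$. So $Z$ is closed, and $TC=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(2)]
The class $\Phi$ is saturated, because the preimage of $\Phi D$ under a cocontinuous functor is closed under $\KK$-shaped colimits. Dually $\Psi$ is saturated. Put $\W'=I_{\Phi,\Psi}$. By (W3), intersecting the classes of a $\W'$-system on $D$ with $\W D$ gives a $\W$-system.

Let $(\E,\M)$ be a $\W$-system on $D$. Call a pair $(\varphi,\psi)\in PD\times\Pd D$ \emph{good} if every cylinder $\varphi\to\psi$ lies in $D^\sharp$.

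\emph{Claim.} Fix $\psi$. If $(\varphi,\psi)$ is good whenever $\varphi$ is a $\KK$-shaped colimit of objects of $D$, then it is good for all $\varphi\in\Phi D$.

The objects $\varphi$ for which $(\varphi,\psi)$ is good include those of $D$. It suffices to show that they are closed under $\KK$-shaped colimits. Let $\varphi=\colim_{k}\varphi_k$ be such a colimit, with every $(\varphi_k,\psi)$ good, and let $x\colon\varphi\to\psi$ be a cylinder. The composites $\varphi_k\to\varphi\to\psi$ form a diagram in $D^\sharp$ with constant codomain. The natural factorisation of Section~\ref{s:fact} turns it into a diagram $\varphi_k\to v_k\to\psi$, with $v_k\in D$ and first arrows in $\Eb$. Hence $x$ factors as
\[
\varphi\longrightarrow\colim_kv_k\longrightarrow\psi ,
\]
with the colimit taken in $PD$. The first arrow is a colimit of arrows in $\Eb$, so it lies in $\Eb$. The second lies in $D^\sharp$ by hypothesis. So $x\in D^\sharp$, which proves the claim.

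Since $\W D\subset D^\sharp$, the claim applies to every $\LL$-shaped limit $\psi$ of objects of $D$. The dual claim then applies to every $\varphi\in\Phi D$. We conclude that $\W'D\subset D^\sharp$.

So the cocones in $\Eb\cap\W'D$ and the cones in $\Mb\cap\W'D$ form a $\W'$-system, which restricts to $(\E,\M)$. Let $(\E',\M')$ be another extension. Then $\E\perp\M'$, so $\Eb\perp\M'$, and dually $\E'\perp\Mb$. By Lemma~\ref{determine}, $(\E',\M')$ contains the system just constructed, and hence equals it.

Morphisms of $\W$-systems preserve $\Eb$ and $\Mb$, so the morphisms agree. Thus $\CFS_{\W'}\to\CFS_\W$ is an equivalence over $\CAT$. The inclusion $TC\subset\W'C$ is now a morphism between two free objects on $C$ that commutes with the units. It is therefore an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(3)]
Let $\V=\mathrm{Set}$. Let $\W C$ consist of the cocones $x\to v$ and $2\cdot x\to v$ with $x,v\in C$, where $n\cdot x$ denotes a copower in $PC$. This class comes from the trivial weight and the weight for copowers by $2$.

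The fold map $X=(2\cdot x\to x)$ lies in $TC$. The fold map $r\colon 2\cdot X\to X$ lies in $\W TC$, and $\langle r\rangle\in TC$ has domain $4\cdot x$. So if $T=I_{\Phi,\Psi}$, then every cocone $4\cdot x\to v$ in every category $C$ lies in $TC$. By Lemma~\ref{sharp}, it suffices to find a $\W$-system on a category $D$, and a cocone of this form outside $D^\sharp$.

Let $Q$ be the following poset. It contains the one- and two-element subsets of $\{1,2,3,4\}$, ordered by inclusion. Above all of these it has two incomparable elements $u,u'$, and it has a top element $w$. Let $D$ be obtained from $Q$ by identifying the four singletons to one object $a$. Explicitly, the only arrow into $a$ is the identity; $D(a,x)=\{i:\{i\}\le x\}$ for $x\ne a$; and the arrows between the other objects are those of $Q$. Every arrow of $D$ is monic.

Let $\M$ consist of all arrows of $D$. Let $\E$ consist of the identities, the fold maps $2\cdot x\to x$, and the cocones $(i,j)\colon2\cdot a\to\{i,j\}$ for $i\ne j$.

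Fold maps are orthogonal to monomorphisms. In a square from $(i,j)$ to an arrow $x\to x'$, the cocone $2\cdot a\to x$ must again be $(i,j)$. Hence $\{i,j\}\le x$, and this gives the unique filler. So $\E\perp\M$. A single arrow factors through an identity, a pair of equal arrows through a fold map, and a pair of distinct parallel arrows through some $(i,j)$. So $(\E,\M)$ is a $\W$-system.

Suppose that $(1,2,3,4)\colon4\cdot a\to w$ factors through a cocone $4\cdot a\to v$ in $\Eb$. Then $v$ receives four distinct arrows from $a$, so $v\in\{u,u',w\}$. Orthogonality to $u\to w$ and to $u'\to w$ gives $v\le u$ and $v\le u'$. This is impossible.
\end{proof}

\end{document}
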